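\documentclass[preprint,aps,prd,nofootinbib]{revtex4}
\usepackage{amsmath}
\usepackage{bm}
\usepackage{slashed}
\begin{document}
\title{Optimal spin-quantization axes for quarkonium \\
at next-to-leading order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The known optimal spin-quantization axes for quarkonium with large
transverse momentum $Q_T$ are built from the recoiling jet and are optimal
for one leading-order process. At next-to-leading order there is a
longitudinal cross section with no power suppression, which those axes do
not reduce. We find the axis that minimizes it among all event-dependent
axes, including gluon and light-quark fragmentation and all three
color-octet channels. This axis is determined by the radiation that travels
with the quarkonium. For gluon fragmentation into a $^3S_1$ pair, it
multiplies the longitudinal fragmentation function by a factor that we
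obtain in closed form and that is always below $1/2$. For a $Q_T^{-5}$
spectrum, the longitudinal rate in this channel drops by more than a factor
of 5. Taken separately, the $^3P_J$ rate drops by 38--48\% and the
light-quark rate vanishes. A second axis gives a longitudinal rate that
exceeds the Collins-Soper value by a logarithm of $Q_T$.
\end{abstract}

\maketitle

The spin of an unstable particle is read from the directions of its decay
products, most simply from their polar angle about a
{\it spin-quantization axis} (SQA). How much this angle reveals depends on
the axis. If the spin is aligned with a direction that changes from event to
event, an axis that does not follow that direction averages away part of the
alignment. An axis built from other momenta in the event can recover it,
provided that they are the momenta that control the spin.

This matters for heavy quarkonium, whose polarization remains a puzzle
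\cite{Review}. In nonrelativistic QCD (NRQCD) factorization \cite{BBL}, a
$J/\psi$ with large transverse momentum $Q_T$ can come from a gluon that
turns into a color-octet $^3S_1$ pair, and it then inherits the transverse
polarization of the gluon \cite{ChoWise}. Braaten, Kang, Lee, and Yu
\cite{BKLY} used the recoiling jet to construct {\it maximal} and
{\it minimal $gg$ axes}, which extremize the transverse polarization of this
pair in gluon collisions at order $\alpha_s^3$. We know of no later
optimization for quarkonium. Higher orders have been studied with the
helicity axis, beginning with Beneke and Rothstein \cite{BR} and continuing
with Refs.~\cite{MQZ,FJS} and with work on polarization inside jets
\cite{Kang}. Polarized transverse-momentum-dependent fragmentation functions
have been calculated for light quarks \cite{Copeland} and recently for
gluons through order $\alpha_s^2$ \cite{BER}. For top quarks, optimal axes
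have been obtained by diagonalizing a spin correlation matrix event by event
\cite{Uwer,CHL}, and we borrow that idea.

In this paper, we solve the optimization problem at order $\alpha_s^4$ and
at leading power in $1/Q_T$. The new axes coincide with those of
Ref.~\cite{BKLY} at order $\alpha_s^3$ and are strictly better at order
$\alpha_s^4$. The spin densities that we need contain part of the
information in Refs.~\cite{Copeland,BER}. We derive them again because our
argument requires them as sums of squares. What is new are the axes, their
optimality, and the exact results and bounds for the polarization about them.

We consider a direct $J/\psi$ with momentum $Q$ and mass $M=2m$. The results
apply equally to $\psi(2S)$ and $\Upsilon$. We use heavy-quark spin symmetry
and write the NRQCD matrix elements as
$O_S=\langle O_8(^3S_1)\rangle$, $O_P=\langle O_8(^3P_0)\rangle/m^2$, and
$O_0=\langle O_8(^1S_0)\rangle$. Our optimality statements assume $O_S>0$
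and $O_P,O_0\ge0$. We exclude final states with a second heavy-quark pair.
The color-singlet channel then has no leading-power term through order
$\alpha_s^4$.

An SQA is a unit vector $\bm S$ in the $J/\psi$ rest frame. Let $\sigma_L$
be the cross section for zero spin projection along $\bm S$. The total cross
section $\sigma$ does not depend on $\bm S$, so the polarization variable
$\alpha=(\sigma-3\sigma_L)/(\sigma+\sigma_L)$ is largest when $\sigma_L$ is
smallest. In the rest frame, the beam momenta $\bm P_1$ and $\bm P_2$ enclose
an angle $\chi$ with $\sin(\chi/2)=M/(Q_T^2+M^2)^{1/2}$. The maximal $gg$
axis, which we call $\hat{\bm z}$, points along $a\bm P_1+b\bm P_2$ with
$a/b=x_1(\hat s-\hat t)/[x_2(\hat s-\hat u)]>0$, in the usual parton
variables \cite{BKLY}. It therefore lies between the beams, as the helicity
axis does, and the two agree up to $O(M/Q_T)$. The minimal $gg$ axis tends to
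the Collins-Soper axis, which is asymptotically perpendicular to
$\hat{\bm z}$. At order $\alpha_s^3$, the fraction $\sigma_L/\sigma$ for
$\hat{\bm z}$ is of order $M^2/Q_T^2$. At the next order it contains a term
of order $\alpha_s$ that survives as $Q_T\to\infty$ \cite{BR}. This term is
the same for the maximal $gg$ axis as for the helicity axis.

The surviving term comes from a parent parton of momentum $P=Q+k$ that splits
into the pair and a nearly collinear massless parton $k$. In the rest frame
we write
\begin{equation}
n=(1,\hat{\bm z}),\qquad k=wM(1,\hat{\bm k}),\qquad
\hat{\bm k}=s\,\hat{\bm x}+c\,\hat{\bm z},
\end{equation}
with $s=\sin\theta\ge0$ and $c=\cos\theta$. This defines $\hat{\bm x}$ and
$\hat{\bm y}=\hat{\bm z}\times\hat{\bm x}$. We also define
\begin{equation}
z=\frac{n\cdot Q}{n\cdot P},\qquad r=\frac{1-z}{z}=w(1-c),\qquad
t=\cot\frac{\theta}{2},\qquad j=z(1+c)-1 .
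\label{vars}
\end{equation}
Then $k_x=Mrt$ and $P^2=M^2(1-j)/[z(1-c)]$. All other hard partons are within
an angle $O(M/Q_T)$ of $\hat{\bm z}$ in this frame, so in the gauge
$n\cdot A=0$ the splitting factorizes from a massless $2\to2$ process.

For unpolarized beams, the parent is unpolarized at every point of the
$2\to2$ phase space $\Phi$. Its two helicities are equally likely by parity.
They do not interfere, because every nonzero four-parton tree amplitude has
exactly two negative helicities when all partons are taken as outgoing.

Let ${\cal A}$ be the splitting amplitude, including the parent propagator
and stripped of couplings and color. We normalize it so that the amplitude
for a gluon with polarization $\varepsilon$ to become a pair with spin vector
$S=(0,\bm S)$ is $\varepsilon\cdot S$. That amplitude corresponds to the
fragmentation function $\pi\alpha_sO_S\,\delta(1-z)/(24m^3)$ \cite{BY94}. The
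emission supplies a color factor $C$ and the factor
\begin{equation}
4\pi\alpha_s\,\frac{dz\;z^2\,d^2k_\perp}{16\pi^3z(1-z)}
=\frac{\alpha_sM^2r}{\pi(1-c)^2}\,dz\,\frac{dc}{2}\,\frac{d\phi}{2\pi},
\end{equation}
where $\phi$ is the azimuth of $\bm k$ relative to the plane of the beams.
The collinear region therefore contributes
\begin{equation}
\sigma_L=\frac{\alpha_s^2}{8m^3}\int d\Phi\,dz\;r\int\frac{dc}{2}\,
\frac{d\phi}{2\pi}\,W(\bm S),\qquad
W=\frac{d\sigma_g}{d\Phi}\,W_g+\frac{d\sigma_q}{d\Phi}\,W_q .
\label{master}
\end{equation}
Here $\sigma_g$ and $\sigma_q$ are the leading-order cross sections for a
parent gluon and for a parent light quark or antiquark. Each channel adds to
$W_g$ or $W_q$ a term
\begin{equation}
\frac{C}{3}\,O\,\frac{M^2\,\overline{|{\cal A}|^2}}{(1-c)^2},
\label{channel}
\end{equation}
with $O=O_S$, $3m^2O_P$, or $O_0$. The bar denotes an average over the spin
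of the parent and a sum over the spin of the emitted parton. For the $P$ wave
it also includes a sum over the three orbital states. Thus $W(\bm S)$ is a
real quadratic form on the unit sphere.

The best axis follows from this formula. Let $\bm S$ be any infrared-safe
function of the momenta in the event, other than those of the decay products.
If it does not tend to $\pm\hat{\bm z}$ at large $Q_T$ on events with one
final parton, it has a leading-power $\sigma_L$ already at order
$\alpha_s^3$, and we can discard it. Otherwise the Born term, the virtual
corrections, and the collinear subtractions give no leading-power $\sigma_L$,
because in each of them the pair has helicity $\pm1$. What remains is the
integral of squared tree amplitudes with non-negative weights. Outside the
collinear region the pair again comes from an isolated gluon, so the
leading-power contribution is zero for $\bm S=\hat{\bm z}$ and non-negative
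for any other axis. Inside it, $W(\bm S)$ is at least the smallest eigenvalue
$\lambda_{\min}$ of $W$. Every such axis therefore satisfies
\begin{equation}
\sigma_L\ \ge\ \frac{\alpha_s^2}{8m^3}\int d\Phi\,dz\;r\int\frac{dc}{2}\,
\lambda_{\min}.
\label{bound}
\end{equation}
The bound is attained by using the corresponding eigenvector in the collinear
region and $\hat{\bm z}$ elsewhere. We call this the
{\it maximal fragmentation axis}, and we show below that it is infrared safe.
Similarly, the eigenvector with the largest eigenvalue maximizes the
contribution of each collinear configuration to $\sigma_L$. We call it the
{\it minimal fragmentation axis}.

The simplest example is light-quark fragmentation, for which $C=4/3$. The
gluon propagator attached to the pair replaces $S$ by
$\tilde S=S-Q\,(n\cdot S)/(n\cdot Q)$. The amplitude is
${\cal A}=\bar u(k)\slashed{\tilde S}u(\hat P)/P^2$, where
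$\hat P=P-nP^2/(2n\cdot P)$ is lightlike. Up to a phase, the
helicity-conserving current is
\begin{equation}
\bar u(k)\gamma^\mu u(\hat P)=
\frac{(n\cdot k)\hat P^\mu+(n\cdot P)k^\mu-(k\cdot\hat P)n^\mu
\pm i\epsilon^{\mu\nu\rho\sigma}\hat P_\nu n_\rho k_\sigma}
{\sqrt{(n\cdot k)(n\cdot P)}} .
\end{equation}
Contracting with $\tilde S=S_\perp+S_zn$, we obtain
\begin{equation}
W_q=\frac{16(1-z)}{9(1-j)^2}\,O_S\,F_q,\qquad
F_q=\big[(1-\tfrac12z)\,tS_x-S_z\big]^2+\tfrac14z^2t^2S_y^2 .
\label{Fq}
\end{equation}
Its trace reproduces the unpolarized function of Ref.~\cite{Copeland}. The
axis $\hat{\bm z}$ gives $F_q=1$. An axis tilted in the plane of the emission,
\begin{equation}
\bm S=\hat{\bm z}\cos\delta+\hat{\bm x}\sin\delta ,
\label{tilt}
\end{equation}
gives $F_q=0$ when $\tan\delta=2/[(2-z)t]$. The longitudinal pairs from quark
fragmentation are thus entirely a consequence of the choice of axis.

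We now turn to a parent gluon. Its polarization vector and that of the
emitted gluon are
\begin{equation}
\varepsilon=\varepsilon_\perp+zws\,\varepsilon_x\,n,\qquad
e=e_\perp+t\,e_x\,n ,
\label{pol}
\end{equation}
where $\varepsilon_\perp$ and $e_\perp$ are $\hat{\bm x}$ or $\hat{\bm y}$.
They satisfy $\varepsilon\cdot P=e\cdot k=0$. With
$\Gamma=\slashed e\slashed k$, the diagrams for emission from the heavy quark
$p_1$ and antiquark $p_2$ are
\begin{equation}
{\cal M}_1=\frac{\bar u\,(2e\cdot p_1+\Gamma)\,\slashed\varepsilon\,v}
{2k\cdot p_1},\qquad
{\cal M}_2=\frac{\bar u\,\slashed\varepsilon\,(\Gamma-2e\cdot p_2)\,v}
{2k\cdot p_2}.
\end{equation}
The $^3S_1$ pair couples to $f^{abc}$ through $({\cal M}_1-{\cal M}_2)/2$ and
the three-gluon vertex, with $C=3$. The $^3P_J$ and $^1S_0$ pairs couple to
$d^{abc}$ through ${\cal M}_1+{\cal M}_2$, with $C=5/12$.

For the $^3S_1$ pair we set $p_1=p_2=Q/2$ and $\bar u\gamma^\mu v=2mS^\mu$,
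and we divide by $2m$. Emission from the heavy quarks gives $G/(k\cdot Q)$,
where
\begin{equation}
G=(\varepsilon\cdot S)(e\cdot Q)+(e\cdot S)(\varepsilon\cdot k)
-(e\cdot\varepsilon)(k\cdot S).
\end{equation}
The three-gluon vertex contracted with $\tilde S$ gives
$[2G+(e\cdot\varepsilon)P^2(n\cdot S)/(n\cdot Q)]/M^2$. We add the two terms
and multiply by $M^2/P^2$. The pole in $P^2$ cancels, leaving
${\cal A}=G/(k\cdot Q)+(e\cdot\varepsilon)(n\cdot S)/(n\cdot Q)$. With
Eq.~(\ref{pol}), this becomes
\begin{equation}
{\cal A}=-\frac{1-c}{M}\Big[\frac{t}{r}\,e_x\,
(\bm\varepsilon_\perp\!\cdot\bm S)-zt\,\varepsilon_x\,(\bm e_\perp\!\cdot\bm S)
+(\bm e_\perp\!\cdot\bm\varepsilon_\perp)(tS_x-S_z)\Big].
\end{equation}
It is convenient to define
\begin{equation}
\rho=\frac{z^2}{2(1-z)},\qquad p=1+\rho,\qquad
\beta=p^2+\rho^2=1+2\rho p .
\end{equation}
For $(\varepsilon_\perp,e_\perp)=(x,x)$, $(y,y)$, $(y,x)$, and $(x,y)$, the
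bracket equals $(1+2\rho)tS_x-S_z$, $tS_x-S_z$, $tS_y/r$, and $-ztS_y$. Half
the sum of their squares is
\begin{equation}
F_S=(p\,tS_x-S_z)^2+t^2\big(\rho^2S_x^2+2\rho p\,S_y^2\big),
\label{FS}
\end{equation}
and this channel contributes $O_SF_S$ to $W_g$. For $\bm S=\hat{\bm z}$ we
have $F_S=1$, and Eq.~(\ref{master}) gives the longitudinal fragmentation
function of Ref.~\cite{BR},
\begin{equation}
D_L^{\hat z}(z)=\frac{\alpha_s^2\,O_S}{8m^3}\,\frac{1-z}{z}.
\label{DBR}
\end{equation}
As a second check, the large-$t$ limit of the trace of $F_S$ reproduces the
splitting function $P_{gg}(z)$.

The $xz$ block of $F_S$ has trace $1+\beta t^2$ and determinant $\rho^2t^2$.
Its smaller eigenvalue $\lambda$ and the tilt of the corresponding
eigenvector are
\begin{equation}
\lambda=\frac12\Big[1+\beta t^2-\sqrt{(1+\beta t^2)^2-4\rho^2t^2}\,\Big],
\qquad \tan\delta=\frac{1-\lambda}{p}\,\tan\frac\theta2 .
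\label{axisS}
\end{equation}
The larger eigenvalue is at least 1, so $\lambda\le\rho^2t^2<2\rho p\,t^2$.
No axis out of the plane can therefore do better. Equation~(\ref{axisS}) is
the maximal fragmentation axis for the mechanism that dominates the process
considered in Ref.~\cite{BKLY}. It involves no matrix elements or parton
distributions.

The fragmentation function about this axis is $f(z)D_L^{\hat z}(z)$, where
$f$ is the average of $\lambda$ over $c$. The characteristic equation gives
$t^2=\lambda(1-\lambda)/(\rho^2-\beta\lambda)$, so $\lambda$ increases
monotonically from 0 to $\rho^2/\beta$ as $t$ goes from 0 to $\infty$. For
$c$ uniformly distributed, the probability that $t^2$ exceeds $\tau$ is
$1/(1+\tau)$. Integrating the probability that the eigenvalue exceeds a given
value, we find
\begin{eqnarray}
f(z)&=&\int_0^{\rho^2/\beta}d\lambda\;
\frac{\rho^2-\beta\lambda}{\rho^2-2\rho p\lambda-\lambda^2}
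\nonumber\\
&=&\frac{\rho+\beta p}{\Delta}\,\ln\frac{\beta+\rho(\Delta-p)}{p}
-\beta\ln\frac{\beta}{p},\qquad \Delta=\sqrt{1+p^2}.
\label{fz}
\end{eqnarray}
For example, $f(1/2)=0.022$ and $f(\sqrt3-1)=0.153$. For all $0<z<1$,
\begin{equation}
f(z)<\frac{\rho^2}{\beta}=\frac{z^4}{z^4+[1+(1-z)^2]^2}
<\min\Big(\frac12,\ \frac57z^4\Big).
\label{fbound}
\end{equation}
The bound $1/2$ follows from $\rho<p$. The other bound holds because the
denominator is convex and its tangent at $z=0.69$, with value $1.428$ and
slope $-0.045$, stays above $7/5$ on $[0,1]$.

The same axis also lowers the quark contribution at every point. It has
$\gamma\equiv t\tan\delta=(1-\lambda)/p$ between 0 and 1, so
$F_q=\cos^2\delta\,[1-(1-\frac12z)\gamma]^2<1$. It therefore improves on the
maximal $gg$ axis for the whole $^3S_1$ octet channel, whatever the parton
distributions are.

The minimal fragmentation axis for $F_S$ is the perpendicular direction in
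the $xz$ plane. Its eigenvalue $1+\beta t^2-\lambda$ exceeds the third
eigenvalue $(\beta-1)t^2$. The minimal $gg$ axis is asymptotically
perpendicular to $\hat{\bm z}$ and uncorrelated with $\phi$, so it gives the
average of the $xx$ and $yy$ entries, $(\beta-\frac12)t^2$. The difference is
$1+\frac12t^2-\lambda>\frac12(1+t^2)$. We use the new axis for emissions with
$t<T$ and the minimal $gg$ axis otherwise. Since $dc/2=dt^2/(1+t^2)^2$, the
longitudinal fragmentation function increases by
\begin{equation}
\Delta D_L(z)>\tfrac12\,D_L^{\hat z}(z)\,\ln(1+T^2).
\label{mingain}
\end{equation}
The logarithm reflects the familiar linear polarization of a gluon in the
plane of a collinear splitting \cite{Collins}.

For the other two channels we expand to first order in $\bm q$, where
$p_{1,2}=(m,\pm\bm q)$. The sum ${\cal M}_1+{\cal M}_2$ is unchanged when a
multiple of $k$ is added to $e$. We can thus take $e^0=0$, with
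$\bm e=\hat{\bm y}$ or
$\bm e=\hat{\bm\theta}\equiv c\,\hat{\bm x}-s\,\hat{\bm z}$. With $\omega=wM$,
\begin{equation}
{\cal M}_1+{\cal M}_2=\bar u\Big(-\frac{2\,\bm e\cdot\bm q}{m\omega}\,
\slashed\varepsilon+\frac{\{\Gamma,\slashed\varepsilon\}}{2m\omega}
+\frac{\hat{\bm k}\cdot\bm q}{2m^2\omega}\,[\Gamma,\slashed\varepsilon]\Big)v .
\end{equation}
In terms of Pauli spinors, let $\bm S=\xi^\dagger\bm\sigma\eta$ and
$S_0=\xi^\dagger\eta$, and let
$\bm B=\bm\varepsilon-\varepsilon^0\hat{\bm k}$. To the order required,
\begin{eqnarray}
\bar u\slashed\varepsilon v&=&-2m\,\bm\varepsilon\cdot\bm S,\nonumber\\
\bar u[\Gamma,\slashed\varepsilon]v&=&4m\omega\big[(\hat{\bm k}\cdot\bm B)
(\bm e\cdot\bm S)-(\bm e\cdot\bm\varepsilon)(\hat{\bm k}\cdot\bm S)\big],\\
\bar u\{\Gamma,\slashed\varepsilon\}v&=&
-4\omega\,(\bm e\times\bm B)\cdot(\bm S\times\bm q)
-4im\omega\,S_0\,(\hat{\bm k}\times\bm e)\cdot\bm\varepsilon .\nonumber
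\end{eqnarray}
Multiplying by $M^2/(2mP^2)$, we obtain
\begin{eqnarray}
{\cal A}&=&\frac{z(1-c)}{1-j}\Big[\frac{H}{m^2}
-\frac{i}{m}\,S_0\,(\hat{\bm k}\times\bm e)\cdot\bm\varepsilon'\Big],
\nonumber\\
H&=&(\bm e\cdot\bm q)(\bm V\cdot\bm S)
-(\bm e\cdot\bm S)(\bm\varepsilon'\cdot\bm q)
-(\bm e\cdot\bm\varepsilon')(\hat{\bm k}\cdot\bm q)(\hat{\bm k}\cdot\bm S),
\end{eqnarray}
where $\bm V=\bm B+\bm\varepsilon/w$ and $\bm\varepsilon'$ is the part of
$\bm\varepsilon$ perpendicular to $\hat{\bm k}$. For
$\varepsilon_\perp=\hat{\bm y}$, we have $\bm\varepsilon'=\hat{\bm y}$ and
$\bm V=(1+1/w)\hat{\bm y}$. For $\varepsilon_\perp=\hat{\bm x}$, we have
$\bm\varepsilon'=j\hat{\bm\theta}$ and
\begin{equation}
\bm V\cdot\bm S=U\equiv hS_x+sS_z,\qquad h=2z-1+(1+2\rho)(1-c).
\end{equation}
The four values of $H$, labeled by $(\varepsilon_\perp,\bm e)$, are
\begin{eqnarray}
H_{yy}&=&q_yS_y/w-q_kS_k,\qquad
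H_{y\theta}=(1+1/w)\,q_\theta S_y-q_yS_\theta,\nonumber\\
H_{xy}&=&q_yU-jq_\theta S_y,\qquad\quad
H_{x\theta}=q_\theta(U-jS_\theta)-jq_kS_k .
\end{eqnarray}
We sum their squares over $\bm q=\hat{\bm y},\hat{\bm\theta},\hat{\bm k}$ and
use $S_y^2+S_\theta^2+S_k^2=1$. The result is
\begin{equation}
F_P=1+j^2\big(1-\tfrac12S_\theta^2\big)+2\big(U-\tfrac12jS_\theta\big)^2
+\frac{2(1+w)}{w^2}\,S_y^2 .
\label{FP}
\end{equation}
The corresponding sum for the spin singlet is $1+j^2$.
Equation~(\ref{channel}) now gives the complete gluon term:
\begin{equation}
W_g=O_SF_S+\frac{5z^2}{18(1-j)^2}\big[\,3O_PF_P+O_0(1+j^2)\big].
\label{Wg}
\end{equation}

The $P$-wave fragmentation function is $5\alpha_s^2O_P\,I[F_P]/(96m^3)$, where
\begin{equation}
I[F]=(1-z)\int_{-1}^{2z-1}\frac{dj}{(1-j)^2}\,F .
\end{equation}
For $\bm S=\hat{\bm z}$, we have $F_P=1+j^2+2z(1+c)s^2$ and
\begin{equation}
I^{\hat z}=\frac{2(z^2+8z-12)}{z^2}\,(1-z)\ln(1-z)
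-\frac{2z^3+z^2-28z+24}{z},
\label{Iz}
\end{equation}
in agreement with Ref.~\cite{BR}. Equation~(\ref{FP}) shows that
$F_P\ge1+\frac12j^2$ for every axis. There is always an axis in the $xz$
plane with $U=\frac12jS_\theta$, and for it $F_P\le1+j^2$. Since $I[1]=z/2$,
the optimum for this channel obeys
\begin{equation}
\frac z4+\frac12I_0\ \le\ I^{\rm opt}\ \le\ I_0,\qquad
I_0\equiv I[1+j^2]=3z-2z^2+2(1-z)\ln(1-z).
\label{Pbound}
\end{equation}
The upper bound $I_0$ is the function that describes gluon fragmentation into
a $^1S_0$ pair \cite{BY93}.\footnote{Equation~(\ref{Wg}) gives
$5\alpha_s^2O_0I_0/(288m^3)$ per spin state for the $^1S_0$ channel. This is
nine times the value printed in the preprint version of Ref.~\cite{BR}. The
term is isotropic, so it affects none of the axes.}

Equations~(\ref{master}), (\ref{Fq}), and (\ref{Wg}) determine the axes for
the sum of all channels. The only nonzero off-diagonal entry of $W$ is
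$W_{xz}$, so its eigenvalues are $W_{yy}$ and
\begin{equation}
\lambda_\pm=\tfrac12(W_{xx}+W_{zz})\pm
\sqrt{\tfrac14(W_{xx}-W_{zz})^2+W_{xz}^2}\,.
\end{equation}
The eigenvector for $\lambda_-$ is Eq.~(\ref{tilt}) with
\begin{equation}
(\cos2\delta,\ \sin2\delta)=
\frac{(W_{xx}-W_{zz},\ -2W_{xz})}{\lambda_+-\lambda_-}\,.
\label{general}
\end{equation}
This is the maximal fragmentation axis unless $W_{yy}<\lambda_-$, in which
case that axis is $\hat{\bm y}$. The minimal fragmentation axis is the
perpendicular direction in the $xz$ plane, or $\hat{\bm y}$ if
$W_{yy}>\lambda_+$. At fixed $z$ and $\Phi$, the ratio $W_{xz}/s$ is a
rational function of $c$ that tends to $-\infty$ as $c\to1$. It vanishes at
only finitely many points, so $\lambda_{\min}<W_{zz}$ almost everywhere. The
maximal $gg$ axis therefore never attains the bound in Eq.~(\ref{bound}).

The sign of $W_{xz}$ distinguishes the channels. It is negative for $F_S$ and
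$F_q$. The $xz$ entry of $F_P$ is
\begin{equation}
s\,\big\{h(1+j)+(1-c)[\,z(2+c)+2\rho\,]\big\},
\end{equation}
which is positive for $z\ge1/2$. In that range the $S$ wave tilts the optimal
axis toward the emitted parton, and the $P$ wave tilts it away. The two tilts
compete, so the gain for a mixture can be much smaller than the gain for
either channel alone.

To apply these axes to data, we take $k$ to be the total momentum of the
other particles in a cone around the $J/\psi$ with radius
$M/Q_T\ll R\ll1$. Then $z$ is given by Eq.~(\ref{vars}), and $\theta$ is the
angle between $\bm k$ and $\hat{\bm z}$ in the rest frame. For a single
parton at a rapidity-azimuth distance $\Delta R$, the leading-power relations
are
\begin{equation}
z=\frac{Q_T}{Q_T+k_T},\qquad t=\frac{Q_T\,\Delta R}{M}.
\end{equation}
The cone thus corresponds to $T=Q_TR/M$, and the logarithm in
Eq.~(\ref{mingain}) grows with $Q_T$. The point $\Phi$ is fixed by $Q/z$ and
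the direction of the recoiling jet. If the cone is empty, we use the axes of
Ref.~\cite{BKLY}, so their leading-order properties are kept at every $Q_T$.

The maximal fragmentation axis depends on the particles in the cone only
through their total momentum, so collinear splittings do not change it. For a
soft emission at fixed $0<\theta<\pi$, the entries $W_{xx}$ and $W_{yy}$ grow
as $(1-z)^{-2}$, $W_{xz}$ grows at most as $(1-z)^{-1}$, and $W_{zz}$ stays
finite. Hence $\delta=O(1-z)$, and the axis returns to $\hat{\bm z}$. In the
same way, $\delta=O(1/t)$ at large $t$, so the edge of the cone affects only
power corrections. The integral in Eq.~(\ref{bound}) converges at $z=1$
because $0\le\lambda_{\min}\le W_{zz}$. The minimal fragmentation axis has no
unique limit as $k\to0$. It should be used only for $z$ below a cut $z_0<1$,
and Eq.~(\ref{mingain}) applies in that range.

To illustrate the size of the improvement, we take a parent spectrum
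$d\sigma/dP_T\propto P_T^{-N}$. Each fragmentation function is then weighted
by $z^{N-1}$. For gluon fragmentation into a $^3S_1$ pair,
Eqs.~(\ref{DBR}) and (\ref{fbound}) give
\begin{equation}
\frac{\sigma_L(\mbox{maximal fragmentation axis})}
{\sigma_L(\mbox{maximal $gg$ axis})}
<\frac57\,\frac{N(N-1)}{(N+3)(N+4)} .
\end{equation}
This is below $1/5$ for $N=5$ and below $1/4$ for $N=6$. For the $P$ wave
with $N=5$, the moments of $I^{\hat z}$ and of the lower and upper bounds in
Eq.~(\ref{Pbound}) are $401/2100$, $211/2100$, and $247/2100$. The results
are collected in Table~\ref{tab}.

\begin{table}[t]
\caption{Leading-power $\sigma_L$ at order $\alpha_s^4$ for the maximal
fragmentation axis, divided by its value for the maximal $gg$ axis of
Ref.~\cite{BKLY}. Each channel is optimized separately, and $N=5$.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lc}
Channel & Ratio\\ \hline
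light quark $\to{}^3S_1$ octet & $0$\\
gluon $\to{}^3S_1$ octet & less than $25/126\approx0.198$\\
gluon $\to{}^3P_J$ octet & between $211/401\approx0.526$ and
$247/401\approx0.616$\\
gluon $\to{}^1S_0$ octet & $1$\\
\end{tabular}
\end{ruledtabular}
\end{table}

These results have definite limits. The optimality holds at order
$\alpha_s^4$ and at leading power, for non-negative matrix elements. If a
matrix element is negative, Eqs.~(\ref{Fq}) and (\ref{Wg}) still give
$\sigma_L$ for a specified axis such as Eq.~(\ref{axisS}), but the argument
for Eq.~(\ref{bound}) does not apply. We have not included logarithms of
$Q_T/M$ at higher orders, violations of spin symmetry, or the soft particles
that hadronization and the underlying event add to the cone. The corrections
at the next order are significant for the helicity axis \cite{FJS} and may be
so here. Predictions for a particular experiment will require a numerical
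study of these effects.

Within these limits, the new axes separate two kinds of depolarization that
look alike about the helicity axis. The $^1S_0$ channel is unpolarized about
every axis. The longitudinal rates in the $^3S_1$ and $^3P_J$ channels are
partly due to averaging over an alignment that follows the emitted parton.
Measuring $\alpha$ about $\hat{\bm z}$ and about the tilted axes isolates this
second effect, and the direction of the preferred tilt indicates which
channel is responsible. The same construction applies to low-mass dileptons
with large transverse momentum \cite{BKLYdilepton}, for which Eq.~(\ref{Fq})
gives an axis with no longitudinal contribution from lowest-order quark
fragmentation.

\end{document}
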